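\documentclass[12pt]{extarticle}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathcal{T}}
\newcommand\exend{\hfill$\blacksquare$}

\title{\bf Defects of Taylor Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a formula for the dimension of the variety of order $m$ Taylor polynomials of
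rational functions of type $(d,e)$ in $n$ variables. We prove it for all types when
$n\ge 4\sqrt{m\log_2 m}$, and for all orders when $d,e\le(1-\epsilon)m$ and $n$ is large
in terms of $\epsilon$. In these ranges the variety is defective exactly when
$(m-d+1)(m-e+1)\le m+1$. We also classify the types that are non-defective for every $n$
and $m$. In all these cases we determine the prime ideal, confirming there a conjecture of
Conca, Naldi, Ottaviani and Sturmfels. The proofs use a matching criterion for generic
Pad\'e matrices. They also establish Fr\"oberg's Conjecture, for any number of forms of
distinct degrees, up to a degree of order $n^2/\log n$.
\end{abstract}

\section{Introduction}

Let $L$ be a linear form and $M$ a quadratic form in $n$ variables. For every scalar $s$,
\begin{equation}\label{eq:pencil}
\frac{1+L+M+s\,(L+L^2-M)}{1+s\,(L-M)}\;=\;1+L+M\;+\;\hbox{terms of order $\ge4$}.
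\end{equation}
Thus a one-parameter family of ratios of quadrics has a single cubic Taylor polynomial.
Conca, Naldi, Ottaviani and Sturmfels \cite{CNOS} found that a general ratio of quadrics
also lies in such a family, even when a cubic has far more coefficients than two quadrics.
We ask for which degrees this happens, and how many parameters are lost.

Consider complex polynomials $P,Q$ in $x_1,\ldots,x_n$ with $\deg P\le d$, $\deg Q\le e$
and $P(0)=Q(0)=1$. Put $N_j=\binom{n+j}{n}$. The \emph{Taylor variety}
$\TT^n_{d,e,m}\subseteq\PP^{N_m-1}$ is the closure of the set of order $m$ Taylor
polynomials of the functions $P/Q$. It is \emph{defective} if the inequality
\[
\dim\TT^n_{d,e,m}\;\le\;\min\{N_d+N_e-2,\;N_m-1\}
\]
is strict. We call it \emph{proper} if it is not all of $\PP^{N_m-1}$. Taking reciprocals
exchanges $d$ and $e$, and the case $m\le\max\{d,e\}$ is trivial. So we assume throughout
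that $0\le e\le d<m$, and we set
\[
a=m-d,\qquad b=m-e,\qquad \Delta=m+1-(a+1)(b+1).
\]

\begin{definition}\label{def:delta}
Write $(z)_k=(1-z)(1-z^2)\cdots(1-z^k)$. The \emph{predicted defect} $\delta$ of
$\TT^n_{d,e,m}$ is the coefficient of $z^\Delta$ in the power series
\begin{equation}\label{eq:delta}
\frac1{(1-z)^n}\,\sum_{p\ge0}(-1)^p\,z^{\,p(b+1)+\binom{p+1}2}\,
\frac{(z)_{a+p-1}}{(z)_{a-1}\,(z)_p\,(z)_{a+p+1}}.
\end{equation}
In particular, $\delta=0$ when $\Delta<0$.
\end{definition}

The subject of this article is the formula
\begin{equation}\label{eq:main}
\dim\TT^n_{d,e,m}\;=\;N_d+N_e-2-\delta .
\end{equation}
In example \eqref{eq:pencil} we have $a=b=1$ and $\Delta=0$. Hence $\delta=1$, which
accounts for the parameter $s$.

The case $n=1$ is classical. For $n\le5$ and $m\le12-n$, the defective Taylor varieties
were listed by computer in \cite[Table~1]{CNOS}. For $m=d+1$, the same paper expresses the
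codimension as a value of the Hilbert function of an ideal of general forms. That value is
predicted by Fr\"oberg's Conjecture \cite{Fr}. The extension to $m>d+1$, with modules in
place of ideals, is proposed there as a further project. Subsequent work \cite{G+} treats
the Hessians of Taylor hypersurfaces with $n=2$ and $m=d+2$.

The paper is arranged as follows. Section~\ref{sec2} recalls the Pad\'e matrix. We show
that every proper Taylor variety with $\Delta\ge0$ is defective, and we reduce the
conjectural description of the prime ideal in \cite[Conjecture~3.6]{CNOS} to an equality
of two ranks.

Section~\ref{sec3} gives a combinatorial condition under which a generic Pad\'e matrix,
with arbitrary sets of monomials as rows and columns, is invertible. This leads to
Theorem~\ref{thm:types}: the varieties $\TT^n_{d,e,m}$ are non-defective for all $n$ and
all $m$ if and only if $2e\le d+1$.

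Section~\ref{sec4} concerns general forms of distinct degrees. We prove that they satisfy
Fr\"oberg's Conjecture in all degrees $t$ with $16\,t\log_2t\le n^2$, however many forms
there are.

Our main result is Theorem~\ref{thm:main} in Section~\ref{sec5}. It establishes
\eqref{eq:main} whenever
\[
n\;\ge\;\min\Bigl\{\,d+e-m+1,\;\;\frac{6m}{b}\log_2\frac{8m}{a},\;\;4\sqrt{m\log_2m}\,\Bigr\}.
\]
Under either of the last two bounds, defectivity is equivalent to $\Delta\ge0$. These two
bounds are optimal up to logarithmic factors, in the sense of Remark~\ref{rem:sharp}. We
obtain the prime ideal of every proper Taylor variety covered by Theorem~\ref{thm:types}
or Theorem~\ref{thm:main}. We expect \eqref{eq:main} to hold for all proper Taylor
varieties, but we do not prove this in the remaining cases.

\section{Kernels and Ideals}\label{sec2}

Let $S=\CC[x_1,\ldots,x_n]$, and let $S_j$ be the space of forms of degree $j$. Write a
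polynomial of degree at most $m$ as $T=\sum c_\gamma x^\gamma=T_0+T_1+\cdots+T_m$, with
$T_k\in S_k$. The \emph{reduced Pad\'e matrix} $\hat P_T$ represents the linear map
\begin{equation}\label{eq:pade}
\bigoplus_{j=1}^eS_j\;\longrightarrow\;\bigoplus_{i=d+1}^mS_i,\qquad
(B_j)_j\;\longmapsto\;\Bigl(\sum_jT_{i-j}B_j\Bigr)_i .
\end{equation}
The \emph{Pad\'e matrix} $P_T$ has one more column, for $j=0$. A polynomial $T$ with
$T_0=1$ is a Taylor polynomial of type $(d,e)$ if and only if $P_T\,Q=0$ for some $Q$ with
$Q(0)=1$. The possible denominators $Q$ then form a coset of $\ker\hat P_T$.

Let $\kappa(T)=\dim\ker\hat P_T$. This function is upper semicontinuous. Let $\kappa_0$ be
its value for a general polynomial $T$, and $\kappa$ its value at a general point of
$\TT^n_{d,e,m}$. Then $\kappa_0\le\kappa$. The description of the fibers just given shows,
as in \cite[Theorem~5.1]{CNOS}, that
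\begin{equation}\label{eq:fiber}
\dim\TT^n_{d,e,m}\;=\;N_d+N_e-2-\kappa .
\end{equation}
If $\kappa=0$, then a general rational function is determined by its Taylor polynomial.

The first source of kernel vectors is Cramer's rule. It appears in
\cite[Example~3.2]{CNOS}, and the determinants involved are of the kind that define Cuyt's
homogeneous Pad\'e approximants~\cite{Cu}.

\begin{proposition}\label{prop:cramer}
If $\Delta\ge0$ then $\kappa_0\ge1$. Hence every proper Taylor variety with $\Delta\ge0$
is defective.
\end{proposition}

\begin{proof}
We have $\Delta=e-a-ab$, so $e\ge a+1$. Consider the $a\times(a+1)$ matrix of forms
$(T_{i-j})$ with $d<i\le m$ and $e-a\le j\le e$. The sum of its column indices minus the
sum of its row indices is $\Delta$. So the minor $D_j$ that omits column $j$ is a form of
degree $j-\Delta$. The vector with entries $B_j=(-1)^jx_1^\Delta D_j$ lies in the kernel
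of \eqref{eq:pade}. It is nonzero for general $T$, because $D_{e-a}=T_b^a$ when
$T=1+T_b$. The last assertion follows from \eqref{eq:fiber}.
\end{proof}

Let $\mathcal I\subset\CC[c]$ be the prime ideal of the Taylor variety. For a matrix $M$
over $\CC[c]$, let $I_s(M)$ be its ideal of $s\times s$ minors, and let
$I_{\max}(M)=I_{{\rm rank}\,M}(M)$. Conjecture~3.6 in \cite{CNOS}, which we read as a
statement about proper Taylor varieties, asserts that
\begin{equation}\label{eq:ideal}
\mathcal I\;=\;\bigl(\,I_{\max}(P_T):I_{\max}(\hat P_T)^\infty\,\bigr).
\end{equation}

\begin{proposition}\label{prop:ideal}
If $\TT^n_{d,e,m}$ is proper and $\kappa=\kappa_0$, then \eqref{eq:ideal} holds for both
$\TT^n_{d,e,m}$ and $\TT^n_{e,d,m}$.
\end{proposition}

\begin{proof}
The kernel of $\hat P_T$ is the space of pairs $(A,B)$ with $A(0)=B(0)=0$, $\deg A\le d$,
$\deg B\le e$, and $A=TB$ up to order $m$. So the involution $T\mapsto1/T$ shows that the
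hypotheses are symmetric in $d$ and $e$. The rest of the proof does not use $e\le d$.

Let $v$ be the column of $P_T$ with $j=0$, and let $q$ be a vector of $N_e-1$ unknowns.
By \cite[Corollary~3.5]{CNOS}, we have $\mathcal I=\langle v+\hat P_Tq\rangle\cap\CC[c]$.
Let $\rho$ be the rank of $\hat P_T$ over $\CC[c]$, let $D$ be a nonzero
$\rho\times\rho$ minor of $\hat P_T$, and put $R=\CC[c][D^{-1}]$. Invertible row and column
operations over $R$ transform $\hat P_T$ into an identity block of size $\rho$ bordered by
zeros. The row operations transform $v$ into a vector $(v',v'')$, where $v'$ has length
$\rho$. After a linear change of $q$, the equations $v+\hat P_Tq=0$ prescribe $\rho$ of
the unknowns and impose $v''=0$. Elimination commutes with localization, so
\[
\mathcal IR\;=\;\langle v''\rangle\;=\;I_{\rho+1}(P_T)R .
\]
Since $\mathcal I\ne0$, the matrix $P_T$ has rank $\rho+1$. Moreover,
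$(I_{\rho+1}(P_T):D^\infty)=(\mathcal I:D^\infty)$. This ideal is $\mathcal I$ if
$D\notin\mathcal I$, and it is the unit ideal otherwise. As $\kappa=\kappa_0$, some $D$
lies outside $\mathcal I$. Intersecting over all $D$ gives \eqref{eq:ideal}.
\end{proof}

\section{Matchings}\label{sec3}

We order $\NN^n$ componentwise. Let $c_\gamma$ be an indeterminate for $\gamma\in\NN^n$,
and put $c_\gamma=0$ for all other $\gamma\in\mathbb Z^n$. Every minor of a Pad\'e matrix
has the form $\det(c_{\beta-\alpha})_{\beta\in Y,\,\alpha\in X}$ for finite sets
$X,Y\subset\NN^n$. Its terms correspond to the bijections $\phi:X\to Y$ with
$\phi(\alpha)\ge\alpha$. These terms may cancel.

\begin{example}[$n=3,\ d=e=2,\ m=3$]
Here $X$ consists of the ten monomials of degree at most two, and $Y$ of the ten cubic
monomials. With indices modulo $3$, one admissible bijection is
\[
1\mapsto x_1x_2x_3,\qquad x_i\mapsto x_ix_{i+1}^2,\qquad
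x_ix_{i+1}\mapsto x_i^2x_{i+1},\qquad x_i^2\mapsto x_i^3 .
\]
Nevertheless the determinant is zero, by Proposition~\ref{prop:cramer}. \exend
\end{example}

In the related problem of Wakeford on canonical forms, cancellation is excluded by acyclic
matchings \cite{AFKL,FL}. We use a different condition on the matching, and a geometric
argument. Dimension counts on incidence varieties were applied to maximal rank problems in
\cite{HL,Au,BDL}. Our count takes place on the dual side, and it uses the description of
tangent spaces to catalecticant loci by products of annihilators, as in \cite{IK}.

\begin{theorem}\label{thm:doubling}
Let $X,Y\subset\NN^n$ be finite. If there is a bijection $\phi:X\to Y$ with
$\phi(\alpha)\ge2\alpha$ for all $\alpha\in X$, then
$\det(c_{\beta-\alpha})_{\beta\in Y,\,\alpha\in X}$ is a nonzero polynomial.
\end{theorem}

\begin{proof}
Let $\ell=\max_{\beta\in Y}|\beta|$, and let $V$ be the space of polynomials of degree at
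most $\ell$. Let $\CC^X$ be the span of the monomials $x^\alpha$ with $\alpha\in X$.
Identify $\CC^Y$ with the space of linear functionals on $S$ that vanish on all monomials
with exponent outside $Y$. The matrix is singular at $T\in V$ if and only if $T$ lies in
the projection of
\[
Z\;=\;\bigl\{(T,F)\in V\times(\CC^Y\setminus\{0\})\;:\;F(uT)=0\ \hbox{ for all }u\in\CC^X\bigr\}.
\]
The nonempty fibers of $Z\to V$ have positive dimension. So it suffices to show that
$\dim Z\le\dim V$.

Each $F$ defines a bilinear form $(u,v)\mapsto F(uv)$ on $\CC^X\times V$. Let
$\Sigma_\rho\subseteq\CC^Y$ be the locally closed set where this form has rank $\rho$. The
fiber of $Z$ over a nonzero $F\in\Sigma_\rho$ has dimension $\dim V-\rho$. We must
therefore prove that $\dim\Sigma_\rho\le\rho$.

Fix $F\in\Sigma_\rho$, with left kernel $U\subseteq\CC^X$ and right kernel
$W\subseteq V$. By the usual description of the tangent space to the matrices of fixed
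rank, every tangent vector $F'$ to $\Sigma_\rho$ at $F$ satisfies $F'(uw)=0$ for $u\in U$
and $w\in W$. Let $u\in U$. Since $F$ vanishes in degrees above $\ell$, it vanishes on the
whole ideal $uS$. Hence, for every $g\in S$, the truncation of $ug$ at degree $\ell$ lies
in $W$. As $F'$ also vanishes in degrees above $\ell$, we obtain
\begin{equation}\label{eq:square}
F'(u^2g)=0\qquad\hbox{for all $u\in U$ and $g\in S$.}
\end{equation}
Choose a monomial order, and a basis of $U$ whose members $u_\alpha$ have distinct leading
monomials $x^\alpha$. The polynomial $u_\alpha^2\,x^{\phi(\alpha)-2\alpha}$ has leading
monomial $x^{\phi(\alpha)}$. These exponents are distinct and lie in $Y$. So
\eqref{eq:square} imposes at least $\dim U=|X|-\rho$ independent conditions on
$F'\in\CC^Y$. Since $|X|=|Y|$, the tangent space has dimension at most $\rho$.
\end{proof}

\begin{proposition}\label{prop:maxrank}
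Let $0\le d<m$, and let $J$ be a set of integers $j$ with $0\le2j\le m$. For general $T$,
multiplication by $T$ induces a map
$\bigoplus_{j\in J}S_j\to\bigoplus_{i=d+1}^mS_i$ of maximal rank.
\end{proposition}

\begin{proof}
Let $X=\{\alpha:|\alpha|\in J\}$ and $Y=\{\beta:d<|\beta|\le m\}$. Join $\alpha$ to
$\beta$ if $\beta\ge2\alpha$. By Theorem~\ref{thm:doubling}, it suffices to find a
matching of size $\nu=\min\{|X|,|Y|\}$ in this bipartite graph.

Let $\bar\beta=\lfloor\beta/2\rfloor$, taken componentwise. Put
$X_j=\{\alpha\in X:|\alpha|=j\}$ and $Y_j=\{\beta\in Y:|\bar\beta|=j\}$. All vectors
$\gamma\in\NN^n$ of degree $j$ have the same number of preimages in $Y_j$, namely the
number of $\epsilon\in\{0,1\}^n$ with $d<2j+|\epsilon|\le m$. This number is positive
exactly when $2j\le m$ and $2j+n>d$. Let $j_0$ be the least index with
$Y_{j_0}\ne\emptyset$. It follows that $|X_j|\le|Y_j|$ for all $j\ge j_0$.

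Inject $X_j$ into $Y_j$ for each $j\ge j_0$. Then pair the remaining elements of $X$ and
$Y$ arbitrarily, until one of the two sets is exhausted. This produces $\nu$ disjoint
pairs, each lying in some $X_i\times Y_j$ with $i\le j$.

The pairs need not be edges, so we average them. On such a product $X_i\times Y_j$,
consider the weights $\prod_{k}\binom{\bar\beta_k}{\alpha_k}$. They are supported on
edges. Their sum over $\alpha$ is independent of $\beta$, and their sum over $\beta$ is
independent of $\alpha$, because
\[
\sum_{|\alpha|=i}\,\prod_k\binom{\gamma_k}{\alpha_k}=\binom ji
\qquad\hbox{and}\qquad
\sum_{|\gamma|=j}\,\prod_k\binom{\gamma_k}{\alpha_k}=\binom{j+n-1}{i+n-1}.
\]
Replace each pair by these weights, scaled to have total mass one. The mass at a vertex of
$X_i$ is now the proportion of elements of $X_i$ that were paired, and likewise for $Y_j$.
We have constructed a fractional matching of mass $\nu$. The fractional matching polytope
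of a bipartite graph has integral vertices, so there is a matching of size $\nu$.
\end{proof}

In particular, when $2e\le m$, a general polynomial $T$ with $T_0=1$ has a Pad\'e
approximation of type $(d,e)$ if and only if $N_d+N_e-1\ge N_m$. We can now classify the
types that are never defective.

\begin{theorem}\label{thm:types}
Let $e\le d$. The varieties $\TT^n_{d,e,m}$ are non-defective for all $n$ and $m$ if and
only if $2e\le d+1$. In that case \eqref{eq:ideal} holds whenever the variety is proper.
\end{theorem}

\begin{proof}
Suppose $2e\ge d+2$ and take $m=d+1$. Then $\Delta=2e-d-2\ge0$. For large $n$ we have
$N_d+N_e-1<N_m$, so the variety is proper. It is defective by
Proposition~\ref{prop:cramer}.

Now suppose $2e\le d+1$, and fix $n$. By Proposition~\ref{prop:maxrank}, the matrix
$\hat P_T$ has maximal rank for general $T$ and every $m>d$. Let $m_1$ be the least $m>d$
with $N_m-N_d\ge N_e-1$. For $m<m_1$, a general $T$ with $T_0=1$ is a Taylor polynomial of
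type $(d,e)$, because either $m\le d$ or $\hat P_T$ is surjective. So the variety is the
whole space.

For $m=m_1$, the matrix $\hat P_T$ is injective for general $T$. It involves only
$T_1,\ldots,T_{m_1-1}$. By the previous paragraph, these forms are general when $T$ comes
from a general rational function. Hence $\kappa=0$. Increasing $m$ only adds rows, so
$\kappa=\kappa_0=0$ for all $m\ge m_1$. Now apply \eqref{eq:fiber} and
Proposition~\ref{prop:ideal}.
\end{proof}

\section{Koszul Homology}\label{sec4}

Let $f=(f_1,\ldots,f_r)$ be forms in $S$ of positive degrees $k_1,\ldots,k_r$. We call $f$
\emph{$t$-regular} if the Koszul homology $H_i(f)$ vanishes in degrees $\le t$ for all
$i\ge1$. This is an open condition. It implies that the Hilbert series of
$S/\langle f\rangle$ agrees up to degree $t$ with
\[
(1-z)^{-n}\prod_{i=1}^r(1-z^{k_i}).
\]
Fr\"oberg's Conjecture \cite{Fr} says that, for general forms, the Hilbert series is
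obtained by cutting off this series at its first non-positive coefficient. So one
$t$-regular sequence proves the conjecture for $k_1,\ldots,k_r$ in all degrees $\le t$.

The conjecture holds for $n\le3$ by \cite{Fr,An}, and for $r\le n+1$ by \cite{St}. The
results in \cite{HL,Au,MM,Ne,BDL} concern forms of equal degree. We need many forms of
distinct degrees, and values of $t$ far beyond the first Koszul syzygy.

\begin{theorem}\label{thm:regular}
Consider $r\ge1$ general forms in $n$ variables, of distinct degrees that are all at least
$b\ge2$. Let $p=\lceil\log_2\min\{b,2r\}\rceil$. If $n\ge2tp/b$, then the forms are
$t$-regular.
\end{theorem}

It suffices to control $H_1$. Indeed, let $f'=(f_1,\ldots,f_{r-1})$, and consider the long
exact sequence
\[
H_i(f')(-k_r)\longrightarrow H_i(f')\longrightarrow H_i(f)\longrightarrow H_{i-1}(f')(-k_r).
\]
If $H_1(f)$ vanishes in degrees $\le t$, then so does $H_1(f')$, by induction on the
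degree. By induction on $r$, the sequence $f'$ is $t$-regular. The exact sequence then
shows that $f$ is $t$-regular.

We shall divide the variables into blocks of size $p$, and take each form to be a sum with
one term from each block. The first lemma describes one block. Let $K$ be the set of the
$r$ degrees, and put $w=\lceil b/2\rceil-1$.

\begin{lemma}\label{lem:block}
Let $R$ be a polynomial ring in $p$ variables, and let $V=R_0\oplus\cdots\oplus R_w$. For
general forms $g_k\in R_k$, the sum $V+\sum_{k\in K}g_kV$ is direct.
\end{lemma}

\begin{proof}
Since $w<b$, we may ignore the summand $V$. Fix a degree $s$ such that the set
$J=\{s-k:k\in K\}\cap[0,w]$ is nonempty, and let $u=\max J$. Then $s\ge u+b\ge3u+1$ and
$|J|\le\min\{r,u+1\}$. By the choice of $p$ we have $2^{p-1}\ge\min\{r,w+1\}$. In the
product
\[
\frac{\dim R_s}{\dim R_u}\;=\;\prod_{i=1}^{p-1}\frac{s+i}{u+i},
\]
every factor is at least $1$, and the factors with $i\le u+1$ are at least $2$. Hence the
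product is at least $\min\{2^{p-1},2^{u+1}\}\ge|J|$. This gives
$\sum_{j\in J}\dim R_j\le\dim R_s$. By Proposition~\ref{prop:maxrank}, with $d=s-1$ and
$m=s$, the map $(B_j)\mapsto\sum_{j\in J}g_{s-j}B_j$ is injective for general $g_k$. Only
finitely many $s$ occur, so general forms work for all of them.
\end{proof}

The second lemma describes how the blocks combine. Let $E$ be the Hermitian space with
orthonormal basis $e_0$ and $e_k$, $k\in K$. Let $E_{kl}$ be the matrix unit that sends
$e_l$ to $e_k$, and let $E_{kl}^{(s)}$ be its action on the $s$th factor of
$E^{\otimes q}$. The operators $Y_k=\sum_{s=1}^qE^{(s)}_{k0}$ for $k\in K$ commute, so
they have a Koszul complex. The \emph{weight} of a basis tensor is the number of its
factors different from $e_0$. The following is a special case of Kostant's theorem on Lie
algebra homology \cite{Ko}. We include a direct proof.

\begin{lemma}\label{lem:kostant}
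Let $\xi_k\in E^{\otimes q}$, for $k\in K$, be tensors of weight $v<q/2$ with
$\sum_kY_k\xi_k=0$. Then the cycle $(\xi_k)$ is a Koszul boundary.
\end{lemma}

\begin{proof}
We may assume that the cycle is orthogonal to all boundaries, and must then show that it
is zero. Orthogonality means that $Y_l^*\xi_k=Y_k^*\xi_l$ for all $k,l\in K$. Therefore
\[
0\;=\;\Bigl\|\sum_kY_k\xi_k\Bigr\|^2
\;=\;\sum_{k,l}\bigl\langle[Y_l^*,Y_k]\,\xi_k,\xi_l\bigr\rangle+\sum_{k,l}\|Y_l^*\xi_k\|^2 .
\]
The commutator equals $\sum_s\bigl(\delta_{kl}E^{(s)}_{00}-E^{(s)}_{kl}\bigr)$, where
$\delta_{kl}$ is the Kronecker symbol. Put
$\xi=\sum_k\xi_k\otimes e_k\in E^{\otimes(q+1)}$. Let $\tau_s$ exchange the $s$th and the
last factor, and let $\pi_s$ project the $s$th factor onto $e_0^\perp$. Then
\[
\sum_{k,l}\langle E^{(s)}_{kl}\xi_k,\xi_l\rangle
=\langle\tau_s\pi_s\xi,\pi_s\xi\rangle\le\|\pi_s\xi\|^2
\qquad\hbox{and}\qquad
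\sum_{s=1}^q\|\pi_s\xi\|^2=v\,\|\xi\|^2 .
\]
The terms with $E^{(s)}_{00}$ contribute $(q-v)\|\xi\|^2$. Hence
$0\ge(q-2v)\|\xi\|^2$, and $\xi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:regular}]
Let $L=\lfloor n/p\rfloor$. Adjoining unused variables preserves $t$-regularity, so we may
work in the polynomial ring $R^{\otimes L}$. With $g_k$ as in Lemma~\ref{lem:block}, put
\[
f_k\;=\;g_k^{(1)}+\cdots+g_k^{(L)}\qquad(k\in K),
\]
where $g_k^{(s)}$ is the copy of $g_k$ in the $s$th block. We show that $H_1(f)$ vanishes
in degrees below $b(L+2)/2$. This suffices, because $L+1>2t/b$.

Choose a graded complement $C$, so that $R=V\oplus C\oplus\bigoplus_kg_kV$. Then $C$ lives
in degrees at least $w+1\ge b/2$. Give the summands $V$, $C$, $g_kV$ the \emph{heights}
$0$, $1$, $2$. Multiplication by $g_k$ raises the height by at most $2$. Its component that
raises the height by exactly $2$ is multiplication $V\to g_kV$ on the first summand, and it
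is zero on the others. Identify $V\oplus\bigoplus_kg_kV$ with $E\otimes V$, where $e_k$
has degree $k$. That component then becomes $E_{k0}\otimes1$ on $E\otimes V$, and zero on
$C$.

Extend the height additively to $R^{\otimes L}$, and let $\bar f_k$ be the component of
multiplication by $f_k$ that raises it by $2$. If $D_\lambda$ acts as $\lambda^h$ on
vectors of height $h$, then
$\bar f_k=\lim_{\lambda\to\infty}\lambda^{-2}D_\lambda f_kD_\lambda^{-1}$. In each degree
the Koszul complex is finite-dimensional. By semicontinuity, it suffices to prove the
vanishing for the commuting operators $\bar f_k$.

As a module over these operators, $R^{\otimes L}$ is a direct sum of copies of
\[
E^{\otimes q}\otimes V^{\otimes q}\otimes C^{\otimes(L-q)}\qquad(0\le q\le L),
\]
where $\bar f_k$ acts as $Y_k$ on the first factor. By Lemma~\ref{lem:kostant}, the first
homology of $E^{\otimes q}$ is spanned by cycles whose components have weight $v\ge q/2$.
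Such a cycle has degree at least $(v+1)b$. So the first homology of the displayed summand
lives in degrees at least
\[
\Bigl(\frac q2+1\Bigr)b+(L-q)\frac b2\;=\;\frac{b(L+2)}2 .\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:froberg}
Let $t\ge2$ and $n\ge4\sqrt{t\log_2t}$. Any number of general forms of distinct positive
degrees in $n$ variables form a $t$-regular sequence. In particular, they satisfy
Fr\"oberg's Conjecture in all degrees up to $t$.
\end{corollary}

\begin{proof}
Forms of degree above $t$ can be discarded. If $t\le3$, then $n\ge t$ and the remaining
forms are a regular sequence. Let $t\ge4$, and put $y=\sqrt{t\log_2t}$ and
$b=\lceil y\rceil$. Then $2\le b\le t$. For each occurring degree $k<b$, take the form
$x_k^k$. This leaves more than $3y$ variables, and
\[
\frac{2t\lceil\log_2b\rceil}{b}\;\le\;\frac{2t(1+\log_2t)}{y}\;\le\;3y .
\]
By Theorem~\ref{thm:regular}, the other forms can be chosen $t$-regular in the remaining
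variables. The union of the two sequences is $t$-regular by the K\"unneth formula.
\end{proof}

\section{Dimension}\label{sec5}

We now pass from ideals to modules. Let $F\to G$ be a degree-preserving map of graded free
modules over a polynomial ring, with ${\rm rank}\,G=g\le{\rm rank}\,F$. Its
\emph{Buchsbaum--Rim complex} \cite{BR} has the terms
\[
C_0=G,\qquad C_1=F,\qquad
C_{p+2}=\textstyle\bigwedge^{g+p+1}F\otimes({\rm Sym}^pG)^*\otimes\bigwedge^gG^*\quad(p\ge0).
\]
Its formation commutes with base change. It is a free resolution of the cokernel if the
ideal of $g\times g$ minors has codimension ${\rm rank}\,F-g+1$; see
\cite[Theorem~A2.10]{Ei}.

Given forms $f_0,\ldots,f_{r-1}$ whose positive degrees are in arithmetic progression, their
\emph{band matrix} with $g$ rows is the $g\times(g+r-1)$ matrix
\[
\begin{bmatrix}
f_0&f_1&\cdots&f_{r-1}&&\\
&\ddots&\ddots&&\ddots&\\
&&f_0&f_1&\cdots&f_{r-1}
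\end{bmatrix}.
\]

\begin{lemma}\label{lem:band}
Let $F\to G$ be a degree-preserving map given by the band matrix of an $m$-regular
sequence, where $G$ is generated in degrees $\ge-m$. Then the degree zero part of the
Buchsbaum--Rim complex is exact at $C_i$ for all $i\ge1$.
\end{lemma}

\begin{proof}
Let $A=\CC[y_0,\ldots,y_{r-1}]$ with $\deg y_u=\deg f_u$, and map $y_u$ to $f_u$. The band
matrix of the variables $y_u$ has rank $g$ at every nonzero point. So its maximal minors
have codimension $r$, and its cokernel $M$ has finite length. Hence the Buchsbaum--Rim
complex over $A$ resolves $M$, and the complex over $S$ has homology
${\rm Tor}^A_i(M,S)$. The module $M$ has a filtration whose factors are copies of $\CC$ in
degrees $s\ge-m$. For such a factor, the degree zero part of ${\rm Tor}_i^A(-,S)$ is
$H_i(f)_{-s}$. This vanishes for $i\ge1$.
\end{proof}

We return to the notation $a=m-d$ and $b=m-e$. The map \eqref{eq:pade} is the degree zero
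part of
\[
H_T=(T_{i-j})\;:\;\;\bigoplus_{j=1}^eS(j)\;\longrightarrow\;\bigoplus_{i=d+1}^mS(i).
\]
The image of $H_T$ is the Hankel module of \cite[Section~6]{CNOS}.

\begin{lemma}\label{lem:euler}
Let $e\ge a$. The Buchsbaum--Rim complex of $H_T$ satisfies
$\sum_{p\ge0}(-1)^p\dim(C_{p+2})_0=\delta$.
\end{lemma}

\begin{proof}
The free summands of $C_{p+2}$ are indexed by columns $e\ge j_0>\cdots>j_{a+p}\ge1$ and
rows $d<i_1\le\cdots\le i_p\le m$. The degree zero part of such a summand is $S_D$, where
\[
D\;=\;\sum_sj_s-\sum_si_s-\sum_{i=d+1}^mi .
\]
Every column index is smaller than every row index, so $D<j_{a+p}$. We may therefore drop
the condition $j_{a+p}\ge1$, since the extra terms have $D<0$. Write
$j_s=e-s-\lambda_s$ and $i_s=d+1+\mu_s$. Then $\lambda$ ranges over the partitions with at
most $a+p+1$ parts, and $\mu$ over the partitions with at most $p$ parts, each at most
$a-1$. Substitution gives
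\[
D\;=\;\Delta-p(b+1)-\binom{p+1}2-|\lambda|-|\mu| .
\]
The generating functions for $\lambda$, for $\mu$ and for $\dim S_D$ are
$1/(z)_{a+p+1}$, $\,(z)_{a+p-1}/\bigl((z)_{a-1}(z)_p\bigr)$ and $(1-z)^{-n}$. Their
product yields the $p$th term of \eqref{eq:delta}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $e\le d<m$. Suppose that one of the following inequalities holds:
\[
{\rm(i)}\ \ n\ge d+e-m+1,\qquad
{\rm(ii)}\ \ n\ge\frac{6m}{b}\log_2\frac{8m}{a},\qquad
{\rm(iii)}\ \ n\ge4\sqrt{m\log_2m}.
\]
Then $\dim\TT^n_{d,e,m}=N_d+N_e-2-\delta$. If the variety is proper, then its prime ideal
is given by \eqref{eq:ideal}. Under {\rm(ii)} or {\rm(iii)}, the variety is defective if
and only if
\[
(m-d+1)(m-e+1)\;\le\;m+1 .
\]
\end{theorem}

\begin{proof}
We prove that $\kappa=\kappa_0=\delta$. The first two assertions then follow from
\eqref{eq:fiber} and Proposition~\ref{prop:ideal}. Our test points are polynomials $T$ of
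degree at most $d$ with $T_0=1$. These lie on the Taylor variety, with denominator $Q=1$.

\smallskip
\emph{Case 1: $d+e\le m$.} Here $a+b\ge m$, so $\Delta<0$ and $\delta=0$. If $e=0$, there
is nothing to prove. Otherwise take $T=1+x_1^d$. For a polynomial $B$ with
$1\le\deg B\le e$, we have $d<\deg(TB)\le m$. So $\kappa(T)=0$.

\smallskip
From now on $d+e>m$. Thus $b<d$, $e>a$ and $m\ge3$.

\smallskip
\emph{Case 2: {\rm(i)} holds, or {\rm(iii)} holds, or {\rm(ii)} holds and $ab<4m$.}
We claim that general forms $T_b,T_{b+1},\ldots,T_d$ are $m$-regular. Under (i) there are
at most $n$ of them, so they form a regular sequence. Under (iii) we apply
Corollary~\ref{cor:froberg}. If $b=1$, then (ii) implies (iii). If $b\ge2$ and $ab<4m$,
then $\lceil\log_2b\rceil\le\log_2(8m/a)$, so (ii) lets us apply
Theorem~\ref{thm:regular}. This proves the claim.

Take $T=1+T_b+\cdots+T_d$. With rows and columns listed in decreasing order, $H_T$ is the
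band matrix of $T_b,\ldots,T_d$ with $a$ rows. By Lemma~\ref{lem:band}, the degree zero
part of its Buchsbaum--Rim complex is exact at all $C_i$ with $i\ge1$. This exactness is an
open condition on $T$. By Lemma~\ref{lem:euler}, it implies $\kappa(T)=\delta$. Hence
$\kappa(T)=\delta$ on an open set of polynomials that meets the Taylor variety. We
conclude that $\kappa=\kappa_0=\delta$.

\smallskip
\emph{Case 3: {\rm(ii)} holds and $ab\ge4m$.} Again $\Delta<0$, so we need one test point
with $\kappa(T)=0$. To save variables, we use a band with fewer forms. Put
$h=\lfloor ab/(4m)\rfloor$. Then
\[
1\le h\le a/4\le b/4\qquad\hbox{and}\qquad h\ge ab/(8m).
\]
Choose $b'$ with $b-h<b'\le b$ and $b'\equiv d\pmod h$. Then $b'\ge3b/4\ge3$. Consider
general forms of degrees $b',b'+h,\ldots,d$. Their number $r$ is at most $m/h$, so
$2r\le16m^2/(ab)\le(4m/a)^2$. Therefore
\[
\frac{2m\lceil\log_22r\rceil}{b'}\;\le\;\frac{8m}{3b}\cdot2\log_2\frac{8m}a\;\le\;n .
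\]
By Theorem~\ref{thm:regular}, the forms are $m$-regular. Let $T$ be $1$ plus their sum.

Enlarge $H_T$ to the matrix with rows $d<i\le m$ and columns $1\le j\le m-b'$, whose entry
is $T_{i-j}$ for $i>j$ and zero otherwise. It suffices to show that this matrix is
injective in degree zero. It is a direct sum of $h$ blocks, one for each residue class of
$i$ modulo $h$. Let the rows of one block be $i_0,i_0-h,\ldots,i_0-(g-1)h$. Then
$g\ge\lfloor a/h\rfloor\ge\lfloor4m/b\rfloor\ge3m/b$. The columns of this block run in
steps of $h$ from $i_0-b'$ down to $i_0-(g-1)h-d$, which lies between $1$ and $h$. So the
block is the band matrix of our $r$ forms with $g$ rows.

The sum of any $g+1$ of its column indices exceeds the sum of its row indices by at most
$m-gb'$. This number is negative, so $(C_2)_0=0$. By Lemma~\ref{lem:band}, the block is
injective in degree zero. Hence $\kappa(T)=0$.

\smallskip
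It remains to prove the criterion for defectivity. If $\Delta<0$, then $\delta=0$ and the
variety is non-defective. Suppose that $\Delta\ge0$ and that (ii) or (iii) holds. Then
$ab<m$ and $e>a$, so we are in Case~2. The bounds used there under (ii) and (iii) do not
depend on the number of forms. So the longer sequence of general forms
$T_b,\ldots,T_d,T_m$ is also $m$-regular. In particular,
$T_m\notin\langle T_b,\ldots,T_d\rangle$, since a Koszul boundary cannot have a unit
coefficient. Thus $\hat P_T$ is not surjective at the test point of Case~2. Its rank there
is $N_e-1-\kappa$. By \eqref{eq:fiber} the variety is proper, and by
Proposition~\ref{prop:cramer} it is defective.
\end{proof}

\begin{corollary}
Let $0<\epsilon<1$ and $n\ge(6/\epsilon)\log_2(8/\epsilon)$. For all $m\ge1$ and all
$d,e\le(1-\epsilon)m$, a general rational function of type $(d,e)$ is determined by its
order $m$ Taylor polynomial if and only if $(m-d+1)(m-e+1)>m+1$.
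\end{corollary}

\begin{proof}
We may assume $e\le d$. Since $b\ge a\ge\epsilon m$, condition (ii) holds, and
$\kappa=\delta$. This number is zero for $\Delta<0$. It is positive for $\Delta\ge0$, by
Proposition~\ref{prop:cramer}.
\end{proof}

\begin{example}[$d=e=m-2$]
Here $a=b=2$ and $\Delta=m-8$. For $m=8,9,10$, only the term $p=0$ of \eqref{eq:delta}
contributes. It gives
\[
\delta=1,\qquad\delta=n+1,\qquad\delta=\binom{n+2}2+1,
\]
respectively. By Theorem~\ref{thm:main}(i), these are the dimensions of the general fibers
of the parametrization as soon as $n\ge m-3$. \exend
\end{example}

\begin{remark}\label{rem:sharp}
The right hand side of (iii) cannot be lowered below the order $\sqrt m$. Let $n\ge3$,
$m>\binom n2$ and $d=e=m-1$, so that $\Delta=m-3>0$. For $T=1+x_1+x_2^2+\cdots+x_n^n$, the
image of $\hat P_T$ is $\langle x_1,x_2^2,\ldots,x_n^n\rangle_m=S_m$. So the Taylor
variety is the whole space, and it is not defective.

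Likewise, the factor $m/b$ in (ii) is needed. If $n<m/(4b)$, then $e>3nb$, and
\[
\frac{N_m}{N_e}\;=\;\prod_{j=e+1}^m\Bigl(1+\frac nj\Bigr)\;<\;\exp(1/3)\;<\;\frac32
\;\le\;\frac{N_d+N_e-1}{N_e}.
\]
The number of parameters then exceeds $N_m-1$, so \eqref{eq:main} fails whenever
$\Delta<0$.
\end{remark}

\begin{example}[$n=5,\ d=e=6,\ m=7$]
This case lies outside Theorem~\ref{thm:main}. We have $a=b=1$ and $\Delta=4$. The terms
$p=0$ and $p=1$ of \eqref{eq:delta} contribute $148$ and $-6$, so $\delta=142$. The right
hand side of \eqref{eq:main} is $922-142=780$. This is the dimension computed in
\cite[Table~1]{CNOS}. The other $33$ entries of that table also agree with
\eqref{eq:main}. \exend
\end{example}

These data and Theorem~\ref{thm:types} suggest that the Buchsbaum--Rim complex accounts
for every defect.

\begin{conjecture}
Every proper Taylor variety satisfies $\kappa=\kappa_0=\delta$.
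\end{conjecture}

By Proposition~\ref{prop:ideal}, this would settle \cite[Conjecture~3.6]{CNOS} as well.
The cases not treated here have $2e\ge d+2$, with $n$ below all three bounds of
Theorem~\ref{thm:main}. They include Pad\'e matrices that are nearly square and have
$2e>m$. Theorem~\ref{thm:doubling} does not reach the columns of degree above $m/2$ in
such a matrix, and the construction of Section~\ref{sec4} needs more variables than are
available.

\begin{thebibliography}{99}
\small

\bibitem{AFKL} N.~Alon, C.~K.~Fan, D.~Kleitman and J.~Losonczy:
Acyclic matchings, \emph{Adv. Math.} {\bf122} (1996) 234--236.

\bibitem{An} D.~Anick: Thin algebras of embedding dimension three,
\emph{J. Algebra} {\bf100} (1986) 235--259.

\bibitem{Au} M.~Aubry: S\'erie de Hilbert d'une alg\`ebre de polyn\^omes quotient,
\emph{J. Algebra} {\bf176} (1995) 392--416.

\bibitem{BDL} M.~Boij, E.~Dannetun and S.~Lundqvist:
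Independence of generic forms and the Fr\"oberg conjecture, arXiv:2605.03872.

\bibitem{BR} D.~Buchsbaum and D.~Rim: A generalized Koszul complex II,
\emph{Trans. Amer. Math. Soc.} {\bf111} (1964) 197--224.

\bibitem{CNOS} A.~Conca, S.~Naldi, G.~Ottaviani and B.~Sturmfels:
Taylor polynomials of rational functions, arXiv:2304.00712.

\bibitem{Cu} A.~Cuyt: Multivariate Pad\'e-approximants,
\emph{J. Math. Anal. Appl.} {\bf96} (1983) 283--293.

\bibitem{Ei} D.~Eisenbud: \emph{Commutative Algebra with a View Toward Algebraic Geometry},
Graduate Texts in Mathematics {\bf150}, Springer, 1995.

\bibitem{FL} C.~K.~Fan and J.~Losonczy: Matchings and canonical forms for symmetric tensors,
\emph{Adv. Math.} {\bf117} (1996) 228--238.

\bibitem{Fr} R.~Fr\"oberg: An inequality for Hilbert series of graded algebras,
\emph{Math. Scand.} {\bf56} (1985) 117--144.

\bibitem{G+} T.~Gomes Ribeiro, E.~Guardo, M.~Muzika Dizdarevi\'c, M.~Nowroozi,
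P.~Santarsiero and P.~Supino: Some Taylor varieties with null Hessian, arXiv:2605.03923.

\bibitem{HL} M.~Hochster and D.~Laksov: The linear syzygies of generic forms,
\emph{Comm. Algebra} {\bf15} (1987) 227--239.

\bibitem{IK} A.~Iarrobino and V.~Kanev:
\emph{Power Sums, Gorenstein Algebras, and Determinantal Loci},
Lecture Notes in Mathematics {\bf1721}, Springer, 1999.

\bibitem{Ko} B.~Kostant: Lie algebra cohomology and the generalized Borel--Weil theorem,
\emph{Ann. of Math.} {\bf74} (1961) 329--387.

\bibitem{MM} J.~Migliore and R.~M.~Mir\'o-Roig: Ideals of general forms and the ubiquity of
the Weak Lefschetz property, \emph{J. Pure Appl. Algebra} {\bf182} (2003) 79--107.

\bibitem{Ne} G.~Nenashev: A note on Fr\"oberg's conjecture for forms of equal degrees,
\emph{C. R. Math. Acad. Sci. Paris} {\bf355} (2017) 272--276.

\bibitem{St} R.~Stanley: Weyl groups, the hard Lefschetz theorem, and the Sperner property,
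\emph{SIAM J. Algebraic Discrete Methods} {\bf1} (1980) 168--184.

\end{thebibliography}

\end{document}
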